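# Integrable Boundaries for Quad-Graph Systems: General Solution of the Three-Dimensional Boundary Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional (3D) boundary consistency condition of Caudrelier, Crampé and Zhang for all Adler–Bobenko–Suris equations, without an ansatz. The boundary equations are local holomorphic maps, they may involve any number of additional boundary fields, and the four triangles of the half rhombic dodecahedron may carry four different equations. Up to passive fields, every non-trivial invertible solution is a subsystem of one of two explicit systems. In the first, the boundary carries a birational involution of a ruled surface over the spectral curve, and a zero curvature representation holds. In the second, it carries a section of that surface, and the map on the parameters is arbitrary. Both systems contain solutions that require arbitrarily many fields. For the original problem, with one equation and one field, we deduce that every solution involving the bulk value is affine-linear in the boundary values and at most quadratic in the bulk value. We list all the remaining solutions.

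*Key words:* discrete integrable systems; quad-graph equations; boundary consistency; zero curvature representation; reflection matrices; ruled surfaces

## 1 Introduction

An equation $Q=0$ on the faces of a quad-graph is regarded as integrable when it is consistent around a cube [3, 9]. Adler, Bobenko and Suris (ABS) classified such equations under natural assumptions [1]. If the underlying surface has a boundary, the faces along it are triangles. Caudrelier, Crampé and Zhang [6] attached to each triangle an equation $q(x,y,z;a)=0$, where $x$ and $z$ lie on the boundary and the edges $(x,y)$, $(y,z)$ carry parameters $a$, $\sigma(a)$. They introduced the 3D boundary consistency condition as the criterion of integrability for $q$.

Their main result is a list of solutions, found by a folding ansatz, together with a case-by-case verification that each has a zero curvature representation
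$$
K(z;\lambda)L(z,y,\sigma(a);\lambda)L(y,x,a;\lambda)=L(z,y,\sigma(a);\sigma(\lambda))L(y,x,a;\sigma(\lambda))K(x;\lambda).\tag{1.1}
$$
They left open the classification of solutions, and the connection with the singular boundaries of Atkinson and Joshi [2].

Caudrelier, van der Kamp and Zhang [7] interpreted $K$ as a dual boundary equation. Sun and Zhang [11] classified integrable boundary equations by factorizing $Q$ into dual pairs, and also found degenerate equations for which no involution $\sigma$ is needed. These works start from a polynomial $q$, affine-linear in $x$ and $z$, and allow one field at each boundary vertex. For spin chains and semi-discrete systems, on the other hand, integrable boundaries may have their own degrees of freedom, described by dynamical reflection matrices [5, 10].

In this paper the boundary carries any finite number $n$ of fields. Its dynamics is any local holomorphic map that is invertible in those fields. We assume no rationality, no symmetry, no dual equation and no involution property of $\sigma$. We show that consistency alone produces an algebraic object on the spectral curve that governs the boundary. It is either a reflection matrix satisfying (1.1), or a vector transported by the Lax matrices. Conversely, all such objects give consistent boundaries, apart from at most two singular matrices for each $\sigma$.

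Section 2 fixes the setting, and Section 3 constructs the two families of solutions. Section 4 proves that there are no others (Theorem 4.2) and bounds their degree in terms of $n$. Section 5 returns to the problem of [6], for which the invertibility assumption can also be removed (Theorem 5.1). The boundary values of [2] appear there as one of two exceptional classes. The last section contains concluding remarks.

Three ingredients come from earlier work. The completion of a triangle to a quadrilateral is from [6, 7, 11], and the dressing of a reflection matrix by Lax matrices is Sklyanin's [10]. The view of Bäcklund transformations as elementary modifications of bundles is standard, see e.g. [8].

## 2 Quad-graph systems with boundary fields

### 2.1 The ABS equations

Let $x,y,v,u$ be the vertices of a quadrilateral in cyclic order. The edges $(x,y)$, $(u,v)$ carry $a$, and the other two carry $b$. The polynomials $Q(x,y,u,v;a,b)$ are
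$$
\begin{aligned}
\text{(Q1)}\quad& a(x-u)(y-v)-b(x-y)(u-v)+\delta^2ab(a-b),\\
\text{(Q2)}\quad& a(x-u)(y-v)-b(x-y)(u-v)+ab(a-b)(x+y+u+v-a^2+ab-b^2),\\
\text{(Q3)}\quad& (b^2-a^2)(xv+yu)+b(a^2-1)(xy+uv)-a(b^2-1)(xu+yv)\\
&\quad-\delta^2(a^2-b^2)(a^2-1)(b^2-1)/(4ab),\\
\text{(Q4)}\quad& \operatorname{sn}a\,(xy+uv)-\operatorname{sn}b\,(xu+yv)-\operatorname{sn}(a-b)\big(xv+yu-\operatorname{sn}a\operatorname{sn}b\,(1+k^2xyuv)\big),\\
\text{(H1)}\quad& (x-v)(y-u)+b-a,\\
\text{(H2)}\quad& (x-v)(y-u)+(b-a)(x+y+u+v+a+b),\\
\text{(H3)}\quad& a(xy+uv)-b(xu+yv)+\delta^2(a^2-b^2).
\end{aligned}
$$
The substitutions $(x,v)\mapsto(-x,-v)$ and $(x,v)\mapsto(1/x,1/v)$ turn A1 and A2 into Q1 and Q3$_{\delta=0}$. All boundary vertices have the same colour in the bipartite graph, so these two equations need no separate treatment.

The parameters range over $\mathcal P=\mathbb C^*$ for Q3 and H3, and over $\mathcal P=\mathbb C$ otherwise. The equation $Q(x,y,u,v;a,\lambda)=0$ defines a Möbius map
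$$v=L(y,x,a;\lambda)[u].$$
Identities between such matrices are understood projectively.

The map $(\lambda,u)\mapsto(\lambda,v)$ commutes with a discrete group $\Gamma$ acting on $\mathcal P\times\mathbb P^1$. For Q3 and H3, $\Gamma$ is generated by $(\lambda,u)\mapsto(-\lambda,-u)$. For Q4, it is generated by
$$(\lambda,u)\mapsto(\lambda+\omega_1,-u),\qquad(\lambda,u)\mapsto(\lambda+\omega_2,1/(ku)),$$
where $\omega_1,\omega_2$ are the half-periods with $\operatorname{sn}(\lambda+\omega_1)=-\operatorname{sn}\lambda$ and $\operatorname{sn}(\lambda+\omega_2)=1/(k\operatorname{sn}\lambda)$. In the other cases $\Gamma$ is trivial. We write $[\lambda]$ for the class of $\lambda$ modulo $\Gamma$. Put $o=1$ for Q3 and $o=0$ for Q1, Q2, Q4. Edge parameters are always taken outside $[o]$.

We use the following standard facts [1, 3, 4].

**(F1)** $Q=0$ has the symmetries of the square and is 3D consistent with the tetrahedron property. In particular $L(x,y,a;\lambda)=L(y,x,a;\lambda)^{-1}$, and $Q(x,y,u,v;a,b)=0$ implies
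$$L(v,y,b;\lambda)L(y,x,a;\lambda)=L(v,u,a;\lambda)L(u,x,b;\lambda).\tag{2.1}$$

**(F2)** The determinant of $Q$ as a bilinear form in $(u,v)$ is a function of the parameters times a biquadratic $h(x,y;a)\not\equiv0$, symmetric in $x,y$. If $h(x,y;a)\ne0$, then $L(y,x,a;\lambda)$ degenerates only at $[\lambda]=[a]$ and, for the Q family, at $[\lambda]=[o]$. These zeros of its determinant are simple, and
$$Q|_{b=a}\propto(x-v)(y-u),\qquad Q|_{b=o}\propto(x-u)(y-v).$$

**(F3)** For $[a]\neq[b]$, the polynomial $Q$ is irreducible. Its determinant as a bilinear form in $(x,v)$ is a symmetric biquadratic $g(y,u;a,b)$, whose zero curve in $\mathbb P^1\times\mathbb P^1$ contains no line $y=\mathrm{const}$ or $u=\mathrm{const}$.

### 2.2 The spectral surface

Let $C$ be the compactification of $\mathcal P/\Gamma$. It is an elliptic curve for Q4 and $\mathbb P^1$ otherwise. Let $S\to C$ be the ruled surface $(\mathcal P\times\mathbb P^1)/\Gamma$, completed over the missing points of $C$ with the fibre coordinate $U$ of Table 1. Each Lax matrix is then a birational map of $S$ over the identity of $C$.

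**Table 1.** Fibre coordinates, and the limit of $Q(x,y,u,v;a,\lambda)$ after division by a power of $\lambda$.

| ABS | $\lambda$ | $U$ | $V$ | Limit |
|---|---|---|---|---|
| Q1 | $\infty$ | $u/\lambda$ | $v/\lambda$ | $aUV-(x-y)(U-V)-\delta^2a$ |
| Q2 | $\infty$ | $u/\lambda-\lambda$ | $v/\lambda-\lambda$ | $aUV+a^2(U+V)-(x-y)(U-V)+2a(a^2-x-y)$ |
| Q3 | $\infty$ | $u/\lambda$ | $v/\lambda$ | $(a^2-1)\big(UV+\delta^2/(4a)\big)+(y-ax)U+(x-ay)V$ |
| Q3 | $0$ | $\lambda u$ | $\lambda v$ | proportional to the previous one with $a\to1/a$ |
| H1 | $\infty$ | $u/\lambda$ | $v$ | $UV-xU+1$ |
| H2 | $\infty$ | $u/\lambda$ | $v+\lambda$ | $UV-(x+a)U+V+x+2y+a$ |
| H3 | $\infty$ | $u/\lambda$ | $v/\lambda$ | $aUV-xU-yV-\delta^2$ |
| H3 | $0$ | $\lambda u$ | $v/\lambda$ | $aUV-xU+a(xy+\delta^2a)$ |

We call such a map *elementary* at $\lambda_0$ if it is represented by a holomorphic matrix whose determinant has a simple zero there. The kernel $m$ of the matrix at $\lambda_0$ is the *centre*, and its image is the *target*. In a fibre coordinate in which $m$ is finite, the map reads
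$$u\mapsto G(\lambda)\Big[\frac{u-m}{\lambda-\lambda_0}\Big]\tag{2.2}$$
with $G$ holomorphic and invertible. It blows up the centre and contracts the old fibre to the target $G(\lambda_0)[\infty]$.

**Lemma 2.1.** *Let $[a]\ne[a']$ and $h(x,y;a)h(y,z;a')\ne0$. Define $y'\in\mathbb P^1$ by $Q(x,y,y',z;a,a')=0$, and put*
$$T(\lambda)=L(z,y,a';\lambda)L(y,x,a;\lambda).\tag{2.3}$$
*Then $T$ is elementary at $a$, with centre $y$ and target $y'$. It is elementary at $a'$, with centre $y'$ and target $y$. It is biregular over all other points of $C$.*

*Proof.* At $\lambda=a$, the right factor is elementary with centre $y$ and target $x$, and the left factor is invertible and sends $x$ to $y'$. At $\lambda=a'$, the right factor is invertible and sends $y'$ to $z$, and the left factor is elementary with centre $z$ and target $y$.

Now write $T=L(y,z,a';\lambda)^{-1}L(y,x,a;\lambda)$. At $\lambda=o$, both Lax matrices here are elementary with the same target $y$, so $T$ is biregular. At the points of Table 1, both send $U$ to $V$ biregularly, because the determinant of each limit is a non-zero multiple of $h$. ∎

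### 2.3 The 3D boundary consistency condition

At each boundary vertex we place $n\geq1$ fields $\xi=(x,\xi^2,\dots,\xi^n)$. Only the first enters the bulk equations.

**Definition 2.2.** A *boundary map* is a local holomorphic map $\tilde\xi=\Phi(\xi,y;a)$ with $\det(\partial\Phi/\partial\xi)\not\equiv0$, together with a non-constant local holomorphic function $\sigma(a)$. Let $z$ be the first component of $\tilde\xi$. The map is *trivial* if $(\sigma(a),z)\equiv\gamma(a,x)$ for some $\gamma\in\Gamma$.

Take two boundary maps $\Phi_1,\Phi_4$ with parameter function $\sigma$, and two boundary maps $\Phi_2,\Phi_3$ with parameter function $\tau$. Given $\xi,y,u,a,b$, define $v,\xi_1,\xi_2$ by
$$Q(x,y,u,v;a,b)=0,\qquad \xi_1=\Phi_1(\xi,y;a),\qquad \xi_2=\Phi_2(\xi,u;b).\tag{2.4}$$
Let $z,r$ be the first components of $\xi_1,\xi_2$, and define $w,s$ by
$$Q(y,z,v,w;\sigma(a),b)=0,\qquad Q(u,v,r,s;a,\tau(b))=0.\tag{2.5}$$

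**Definition 2.3.** The four maps are *consistent* if, on a non-empty open set of $(\xi,y,u,a,b)$,
$$\Phi_3(\xi_1,w;b)=\Phi_4(\xi_2,s;a)=:\xi_{12},\qquad Q(v,w,s,t;\sigma(a),\tau(b))=0,\tag{2.6}$$
where $t$ is the first component of $\xi_{12}$.

For $n=1$ and four equal maps, this is the condition of [6]. We work near generic points and shrink domains without comment. By invertibility, each of $(\xi,y,v)$, $(\xi_1,y,v)$, $(\xi_1,w,v)$, $(\xi_{12},w,v)$ forms a coordinate system with $a,b$, and likewise along the other route. Hence $h\neq0$ on every edge.

Both non-triviality and invertibility are needed for a classification in this generality. If $\Phi_1$, $\Phi_4$ and $\sigma$ are identities, any $\Phi_2=\Phi_3$ is consistent. Without invertibility, $\xi_1$ and $\xi_2$ could record $(x,y,a)$ and $(x,u,b)$, and arbitrary generic functions $z$, $r$ could be completed to a solution.

From now on, $T$ denotes (2.3) with $a'=\sigma(a)$. Applying (2.1) to the two quadrilaterals that contain $y$ gives
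$$L(w,z,b;\lambda)\,T(\lambda)\,L(x,u,b;\lambda)=L(w,v,\sigma(a);\lambda)L(v,u,a;\lambda).\tag{2.7}$$
The last equation of (2.6) says that the right-hand side sends $r$ to $t$ at $\lambda=\tau(b)$. When $[\tau(b)]\neq[b]$, complete two of the triangles to quadrilaterals by
$$Q(x,u,u',r;b,\tau(b))=0,\qquad Q(z,w,w',t;b,\tau(b))=0.$$
We always have $w=T(b)[u]$. By (2.7), the last equation of (2.6) is equivalent to
$$w'=T(\tau(b))[u'].\tag{2.8}$$

## 3 Two families of solutions

**Reflecting boundaries.** Let $\iota\neq\mathrm{id}$ be a holomorphic involution of $C$, and let $\sigma$ be a local lift of $\iota$ to $\mathcal P$. A *state* is a pair $(x,\kappa)$, where $\kappa$ is a birational involution of $S$ covering $\iota$. Locally,
$$\kappa(\lambda,u)=(\sigma(\lambda),K(\lambda)[u]).$$
We require $g(u,K(\lambda)[u];\lambda,\sigma(\lambda))\not\equiv0$, which excludes at most two involutions for each $\iota$. Near each point of $C$, represent $\kappa$ by a holomorphic matrix whose entries have no common zero. The *degree* of $\kappa$ is the total number of zeros of its determinant.

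**Absorbing boundaries.** Let $\sigma$ be any non-constant holomorphic function with $[\sigma(a)]\not\equiv[a]$. A *state* is a pair $(x,p)$, where $u=p(\lambda)$ is a section of $S$. Its *degree* is its self-intersection number.

Given $y$ and $a$, the *step* is defined in the two cases by
$$
\begin{gathered}
y'=K(a)[y]\quad\text{or}\quad y'=p(\sigma(a)),\qquad Q(x,y,y',z;a,\sigma(a))=0,\\
\tilde\kappa=T\kappa T^{-1}\quad\text{or}\quad\tilde p=Tp.
\end{gathered}\tag{3.1}
$$
The new state is $(z,\tilde\kappa)$ or $(z,\tilde p)$. In matrix form, $\tilde\kappa=T\kappa T^{-1}$ is (1.1), with $K$ now depending on all the boundary fields.

**Proposition 3.1.** *Let $\sigma,\tau$ be as above, lifting the same $\iota$ in the reflecting case. For every $\kappa$ or $p$, and generic $x,y,u,a,b$, the step (3.1) is defined, is invertible and preserves the degree, and the four steps satisfy (2.4)–(2.6). Every $\kappa$ and every $p$ therefore occurs in a consistent system with finitely many fields.*

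*Proof.* For generic $y,a$ we have $g(y,y';a,\sigma(a))\neq0$, by assumption in the reflecting case and by (F3) in the absorbing case. So $z$ is a non-constant Möbius function of $x$, and Lemma 2.1 applies for generic $x$.

In the reflecting case, $\kappa$ is biregular near the fibres over $[a]$ and $[\sigma(a)]$ and exchanges the two centres of $T$. It therefore lifts to their blow-up and descends through the contraction of the two old fibres. Thus $\tilde\kappa$ is biregular there and exchanges the targets:
$$\tilde\kappa(\sigma(a),y)=(a,y').\tag{3.2}$$
Since $T$ is biregular elsewhere, the degree is preserved. By (3.2), $\tilde\kappa$ is not one of the excluded involutions.

In the absorbing case, $p$ passes through the centre $(\sigma(a),y')$ and misses the centre $(a,y)$. The two elementary transformations change its self-intersection by $-1$ and $+1$, and $\tilde p(a)=y'$.

In both cases $y'$ is recovered from $y$ and the new state. The inverse is the step of the same kind with $a$ and $\sigma(a)$ exchanged. By the tetrahedron property, $T$ depends on $y,y'$ but not on $x$. So the second steps are also defined for generic data.

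For consistency, consider the step from the new state with data $(w,b)$, where $w=T(b)[u]$. Its auxiliary value is $\tilde K(b)[w]$ (with $\tilde K$ written for the lift $\tau$) or $\tilde p(\tau(b))$. By (3.1), this equals $T(\tau(b))[u']$. By (2.8), the step therefore gives the same $t$ as the last quadrilateral. By symmetry, so does the step with data $(s,a)$. Equation (2.1) on the four quadrilaterals shows that the products of Lax matrices along $x,y,z,w,t$ and along $x,u,r,s,t$ coincide. Hence the final states coincide.

Finally, write $S=\mathbb P(E)$. Involutions of a given degree come from bundle maps $E\to\iota^*E\otimes M$, with $M$ a line bundle of fixed degree. Sections of a given degree come from line subbundles of $E$ of fixed degree. In either case they form a finite-dimensional algebraic variety $\mathcal M$. The steps are local isomorphisms of $\mathbb C\times\mathcal M$, so they preserve its stratification by iterated singular loci. In local coordinates on the strata they are boundary maps. ∎

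The proof also shows that the zero curvature equation determines $z$. If $\kappa$ did not exchange the two centres, $T\kappa T^{-1}$ would degenerate at the variable point $[a]$.

Every $\iota$ occurs, because $S$ is birational over $C$ to $C\times\mathbb P^1$. The degree is unbounded, since a map (2.3) with generic data raises that of $\kappa$ by 4 and that of $p$ by 2.

**Example 3.2.** For H1, the sections of degree 1 are $p(\lambda)=c\lambda+d$. Table 1 and the relation $\tilde p(a)=y'$ give, with $y'=c\,\sigma(a)+d$,
$$z=x-\frac{a-\sigma(a)}{y-y'},\qquad \frac1{\tilde c}=\frac1c+z-x,\qquad \tilde d=y'-\tilde c\,a.$$
This system is consistent for every function $\sigma$.

**Example 3.3.** For H3, take $\sigma(a)=ia$, put $I=\lambda/u$, and let
$$\kappa_\zeta(\lambda^2,I)=(-\lambda^2,2\zeta-I).$$
The last row of Table 1, with $(x,u)$ and $(y,v)$ exchanged, shows that $T$ is also biregular at $\lambda=0$ in the coordinate $I$. So $\tilde\kappa$ is a biregular involution of $\mathbb P^1_{\lambda^2}\times\mathbb P^1_I$, and its action on $I$ is independent of $\lambda$. Since $T(\infty)$ fixes $I=\infty$, we get $\tilde\kappa=\kappa_{\tilde\zeta}$. Equations (3.1) and (3.2) become
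$$\tilde\zeta=i\Big(\frac ay-\zeta\Big),\qquad x\zeta+z\tilde\zeta+\delta^2(\zeta^2+\tilde\zeta^2)=0.\tag{3.3}$$

## 4 Completeness and zero curvature representation

### 4.1 A nonlinear zero curvature equation

Let $\Phi_1,\dots,\Phi_4$ be consistent, with $\Phi_1,\Phi_2$ non-trivial. We encode $\Phi_2$ in a local geometric object $\mathsf k(\xi)$ on $S$.

If $[\tau(b)]\not\equiv[b]$, let $\mathsf k(\xi)$ be the local map $(b,u)\mapsto(\tau(b),u')$. At this stage $u'$ is an arbitrary holomorphic function of $u$.

If $[\tau(b)]\equiv[b]$, apply an element of $\Gamma$ to $\tau(b)$ and $r,s,t$, so that $\tau=\mathrm{id}$. Then $r\not\equiv x$, and the curve $\lambda\mapsto L(x,u,b;\lambda)[r]$ passes through $(b,u)$ with a finite slope $A(\xi,u;b)$. Let $\mathsf k(\xi)$ be the direction field spanned by $\partial_\lambda+A(\xi,u;\lambda)\partial_u$.

**Lemma 4.1.** *The transform of $\mathsf k(\xi)$ by $T$ depends on $(\xi,y,a)$ only through $\xi_1$.*

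*Proof.* In the first case, (2.8) says that $T\mathsf k(\xi)T^{-1}$ is the map $(b,w)\mapsto(\tau(b),w')$. This map is determined by $\Phi_3$ and $\xi_1$.

In the second case, $T$ sends the curve above to a curve through $(b,w)$. By (2.7), the image of this new curve under $L(w,z,b;\lambda)$ passes through $(b,t)$. Now $L(w,z,b;\lambda)$ is elementary at $b$ with centre $w$. By (2.2), the slope of the new curve is determined by $z,w,t,b$, hence by $\xi_1,w,b$. ∎

### 4.2 The main theorem

**Theorem 4.2.** *Let $Q$ be an ABS equation and $n\geq1$. Let $\Phi_1,\dots,\Phi_4$ be consistent boundary maps with $n$ fields, with $\Phi_1$ and $\Phi_2$ non-trivial. Near a generic point, one of the following holds.*

*(R) The functions $\sigma$ and $\tau$ lift the same involution $\iota\ne\mathrm{id}$ of $C$. At each of the four boundary vertices there is a birational involution $\kappa$ of $S$ over $\iota$, depending only on the fields at that vertex. Each $\Phi_i$ acts on $(x,\kappa)$ by the reflecting step (3.1). In particular, (1.1) holds.*

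*(A) At each of the four boundary vertices there is a section $p$ of $S$, depending only on the fields at that vertex. Each $\Phi_i$ acts on $(x,p)$ by the absorbing step (3.1).*

Any information in $\xi$ beyond the state is *passive*: it influences neither later states nor the bulk. Together with Proposition 3.1, the theorem says that, up to passive fields, the non-trivial solutions are exactly the subsystems of the two systems of Section 3.

*Proof.* The idea is that a finite-dimensional boundary cannot record infinitely many independent variations of $(y,a)$. This forces $\mathsf k(\xi)$ to have many infinitesimal symmetries, and these determine it.

*Step 1: construction of symmetries.* Fix $\xi$. Let $W$ be the space of rational vector fields on $S$ that are tangent to the fibres, belong to $\mathfrak{sl}_2$ on a generic fibre, and preserve $\mathsf k(\xi)$. When $\mathsf k$ is a map, "preserve" means $d\mathsf k(N)=N\circ\mathsf k$.

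For each $(y,a)$ and $j\in\{y,a\}$, put
$$e^j_{y,a}=-(\partial\Phi_1/\partial\xi)^{-1}\partial_j\Phi_1\in\mathbb C^n,\qquad D^j=\partial_j+e^j_{y,a}\cdot\partial_\xi,\qquad N^j_{y,a}=T^{-1}D^jT.$$
We view $N^j_{y,a}$ as a vector field along the fibres. Since $D^j\xi_1=0$, differentiating Lemma 4.1 shows that the derivative of $\mathsf k(\xi)$ in the direction $e^j_{y,a}$ is cancelled by the infinitesimal action of $N^j_{y,a}$. By linearity,
$$\sum_l c_le_l=0\quad\Longrightarrow\quad\sum_lc_lN_l\in W\tag{4.1}$$
for every finite collection $(e_l,N_l)$ of these pairs.

Choose finitely many pairs whose vectors $e_l$ span the same space as all the $e^j_{y,a}$. Let $Z\subset C$ be the finite set of poles of the corresponding $N_l$. By (4.1), adding a combination of these $N_l$ to any $N^j_{y,a}$ gives an element $M^j_{y,a}\in W$. It has the same polar parts as $N^j_{y,a}$ outside $Z$. Below we take $[a],[\sigma(a)]\notin Z$.

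*Step 2: neither $\sigma$ nor $\tau$ induces the identity of $C$.* Near $\lambda=a$, the map $T$ is represented by a holomorphic matrix that has rank one at $\lambda=a$. If $[\sigma(a)]\ne[a]$, this is Lemma 2.1. Otherwise we may assume $\sigma=\mathrm{id}$ and $z\neq x$. Then the image $x$ of the right factor of (2.3) differs from the kernel $z$ of the left factor, so the claim holds again.

Regarding $N^a_{y,a}$ as a traceless matrix, we have
$$D^aT=T\big(N^a_{y,a}+\tfrac12D^a\log\det T\big).$$
At $\lambda=a$, the left-hand side is holomorphic, $T$ is non-zero, and $D^a\log\det T$ has a pole. So $N^a_{y,a}$ has a pole there. As $a$ varies, this shows that $\dim W=\infty$.

Suppose $[\tau(b)]\equiv[b]$. Then the elements of $W$ commute with $\partial_\lambda+A\partial_u$, so they are determined by their restriction to one generic fibre. This gives $\dim W\leq3$, a contradiction. Hence $[\tau(b)]\not\equiv[b]$. By the symmetry of Definition 2.3, also $[\sigma(a)]\not\equiv[a]$.

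Thus $y'$ and $u'$ are both defined, and $M\in W$ means
$$M(\tau(b),u')=\frac{\partial u'}{\partial u}\,M(b,u).\tag{4.2}$$

*Step 3: residues.* By Lemma 2.1, $N^j_{y,a}$ has poles only over $[a]$ and $[\sigma(a)]$. For a family of maps of the form (2.2) and a derivative $D$ along the family, $T^{-1}DT$ has at most a simple pole at $\lambda_0$, with residue
$$\big(D\lambda_0\,(u-m)+c\,(u-m)^2\big)\partial_u.$$
Here $c$ is the quadratic coefficient of $G^{-1}DG$ at $\lambda_0$. If $D\lambda_0=0$, then $c\neq0$ exactly when the target moves. The target at $\sigma(a)$ is $y$, so we obtain:

(a) the residue of $M^y_{y,a}$ at $\sigma(a)$ is non-zero and has a double zero at $y'$;

(b) its residue at $a$ is a multiple of $(u-y)^2\partial_u$;

(c) the residue of $M^a_{y,a}$ at $a$ is non-zero and vanishes at $y$.

*Step 4: the case where $y'$ depends on $y$.* Take three values of $y$ with distinct $y'$, and call the corresponding fields $M^y_{y,a}$ by $M_1,M_2,M_3$. By (a), their residues at $\sigma(a)$ are linearly independent. So they form a basis of $\mathfrak{sl}_2$ on a generic fibre.

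By (4.2), $\partial u'/\partial u\ne0$, and for fixed $b$ the point $(1:u':u'^2)$ is a fixed projective transform of $(1:u:u^2)$. A projective transformation preserving a conic acts on it by a Möbius map. Hence $u\mapsto u'$ is Möbius.

Let $\mathbb F$ be the field of rational functions $F$ on $C$ with $F\circ\tau=F$. By (4.2), it contains the Killing product of any two elements of $W$. In particular it contains $F_a=\langle M_1,M_2\rangle$. By (a), $F_a$ has a pole at $[\sigma(a)]$, and it has none outside $\{[a],[\sigma(a)]\}\cup Z$.

So $\mathbb F$ is the function field of a curve $C'$, and the corresponding map $\pi:C\to C'$ satisfies $\pi\circ\tau=\pi$. By Step 2, $\deg\pi\geq2$. For generic $a$, the fibre of $\pi$ through $[\sigma(a)]$ consists of $\deg\pi$ distinct points outside $Z$, and all of them are poles of $F_a$. Therefore $\deg\pi=2$, and this fibre is $\{[a],[\sigma(a)]\}$. Both $\sigma$ and $\tau$ lift the deck involution $\iota$.

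The linear isomorphism $M_i(\lambda)\mapsto M_i(\iota\lambda)$ depends rationally on $\lambda\in C$. It is an isomorphism of Lie algebras on an open set, hence generically. It thus defines a birational map $\kappa$ of $S$ that extends $\mathsf k(\xi)$ and preserves all of $W$. The square of $\kappa$ covers the identity and fixes $M_1,M_2,M_3$, so $\kappa^2=\mathrm{id}$.

For generic $a$, the map $\kappa$ is biregular over $[\sigma(a)]$. Since it preserves $M^y_{y,a}$, it sends the residue in (a) to a non-zero multiple of the residue in (b). Comparing zeros gives $\kappa(a,y)=(\sigma(a),y')$. Hence both $z$ and $r$ are given by the reflecting step with this $\kappa$.

On $Q(x,y,y',z;a,\sigma(a))=0$, the biquadratics $h(x,y)$, $h(y,z)$ and $g(y,y')$ are non-zero multiples of $Q_{y'}Q_z$, $Q_xQ_{y'}$ and $Q_xQ_z$. The first two do not vanish, so neither does the third. Thus $\kappa$ is not one of the excluded involutions.

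*Step 5: the case where $y'$ is independent of $y$.* Then $u'$ is independent of $u$, by Step 4 with the two routes exchanged. Equation (4.2) says that all elements of $W$ vanish along the local curve $b\mapsto(\tau(b),u')$.

By (c), $W$ contains two fields that are not proportional on a generic fibre. A common zero of two non-proportional quadratic forms is unique, and it is a rational function of their coefficients. So the local curve extends to a section $p$ of $S$, along which all of $W$ vanishes. By (a), $y'=p(\sigma(a))$. Hence both $z$ and $r$ are given by the absorbing step with this $p$.

*Step 6: the other vertices.* By Lemma 4.1, $T\kappa T^{-1}$ or $Tp$ depends only on $\xi_1$. By (2.8), it gives the first component of $\Phi_3$ through (3.1). The same holds for $\xi_2$ and $\Phi_4$. The two routes lead to the same final state, by (2.1). By invertibility, this state is a function of $(\xi_{12},w,b)$ and also a function of $(\xi_{12},s,a)$. The variables $\xi_{12},w,s,a,b$ are independent, so it depends on $\xi_{12}$ only. ∎

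### 4.3 The number of boundary fields

**Proposition 4.3.** *In Theorem 4.2, $\deg\kappa\leq2n+6$ and $\deg p\leq n+2$. Hence both families contain boundaries that require arbitrarily many fields.*

*Proof.* Take generic $a_1,\dots,a_m$ with $m$ large.

In case (R), choosing three values of $y$ for each $a_i$ gives $3m$ independent fields $N^y_{y,a_i}$. By (4.1), at least $3m-n$ independent combinations of them are $\kappa$-invariant. Let $\mathfrak g$ be the bundle on $C$ of holomorphic vector fields along the fibres of $S$. It has degree 0. Its $\kappa$-invariant local sections form a rank 3 bundle $\mathcal G$ on $C'$. Our combinations are sections of $\mathcal G$ with at most simple poles at $m$ points, so Riemann–Roch gives
$$3m-n\leq3m+\deg\mathcal G+3.$$

The bundle $\pi^*\mathcal G$ embeds in the subsheaf of $\mathfrak g$ consisting of fields that remain holomorphic after applying $\kappa$. At a zero of $\det K$ of order $j$, with local coordinate $\epsilon$, we have $K=\operatorname{diag}(1,\epsilon^j)$ up to invertible factors. So this subsheaf has colength $j$ there. Hence $2\deg\mathcal G\leq-\deg\kappa$, which gives the first bound.

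In case (A), take one field $N^y_{y,a_i}$ for each $i$. The target $y'=\tilde p(a_i)$ does not move under $D^y$, so the only pole is over $[\sigma(a_i)]$. At least $m-n$ independent combinations vanish along $p$. By (a), the fibre derivative of such a combination along $p$ is a holomorphic function on $C$, hence constant. So at least $m-n-1$ independent combinations vanish doubly along $p$. They are sections of a line bundle of degree $m-\deg p$, whence $m-n-1\leq m-\deg p+1$. ∎

## 5 Boundary equations with one field

We return to the problem of [6]. Let $\sigma$ be a non-constant holomorphic function on a connected open set, and let $z=\varphi(x,y;a)$ be a holomorphic function, possibly multivalued. We call $(\varphi,\sigma)$ a *solution* if four branches of $\varphi$ satisfy (2.4)–(2.6) on an open set, with $\tau=\sigma$ and with $w,s$ uniquely determined by (2.5). Invertibility is not assumed.

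Put $\alpha=\log a$ for Q3 and H3, and $\alpha=a$ otherwise. Let $\alpha',\beta,\beta'$ correspond in the same way to $\sigma(a),b,\sigma(b)$. Put
$$f(X)=\delta X,\quad X^2,\quad\tfrac12(e^X+\delta^2e^{-X}),\quad\operatorname{sn}X,\quad X,\quad e^X$$
for Q1$_{\delta\neq0}$, Q2, Q3, Q4, H2, H3 respectively.

**Theorem 5.1.** *Every solution is of one of the following types.*

*(i) $z$ depends on $y$. Then the equation is $q(x,y,z;a)=0$, where $q$ is a polynomial of degree one in each of $x$ and $z$, and of degree at most two in $y$. It is given by (3.1), with $\kappa$ or $p$ depending rationally on $x$.*

*(ii) $x=f(X)$ and $z=f(X\pm(\alpha'-\alpha))$, with $\sigma$ arbitrary. For Q1$_{\delta=0}$ and H1 this reads $z=x$.*

*(iii) $\alpha+\alpha'$ is constant, and the equation is a symmetric relation between $x$ and $z$ that is independent of $a$.*

*All equations of types (ii) and (iii) are solutions.*

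For Q1$_{\delta\ne0}$ to Q4, type (ii) reproduces the values prescribed along the singular boundaries of [2, Section 3]. Type (iii) contains $z=\varphi(x)$ for every holomorphic involution $\varphi$, so it includes transcendental solutions. We prove the theorem in three parts.

### 5.1 Invertibility is automatic

Suppose that $\varphi$ is independent of $x$. We use $v,y,u$ as independent variables and reach a contradiction in each of three cases.

First let $h(y,z;\sigma(a))\equiv0$. Then, apart from the parameters, $w$ depends only on $y$, and $s$ only on $u$. Also $t=\varphi(w;b)$ is independent of $v$. So the last equation of (2.6) holds for all $v$, which gives $g(w,s)=0$. By (F3), $w$ is constant. But the first equation of (2.5) also holds for all $v$, so $g(y,w)=0$ for all $y$. This contradicts (F3).

Next let $h(y,z;\sigma(a))\not\equiv0$ and let $\varphi$ depend on $y$. The equalities $t=\varphi(w;b)=\varphi(s;a)$ make $s$ and $t$ functions of $w$. The last quadrilateral then makes $v$ a function of $w$. So $L(z,y,\sigma(a);\lambda)$ is independent of $y$. This is false, since its target at $\lambda=\sigma(a)$ is $y$.

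Finally, if $\varphi$ is also independent of $y$, then $z,r,t$ depend only on the parameters. For fixed generic $v$, the values $w$ and $s$ are non-constant functions of $y$ and $u$ respectively, by (F3). They cannot satisfy the non-trivial relation imposed by the last quadrilateral.

### 5.2 Equations independent of the bulk value

We use the three-leg forms of the ABS equations ([1]; see [4, Section 3 and Appendix]). Write $v=f(\nu)$ and $(x,z,t,r)=(f(X_1),\dots,f(X_4))$, and put
$$(c_1,c_2,c_3,c_4)=(\alpha-\beta,\ \beta-\alpha',\ \alpha'-\beta',\ \beta'-\alpha).$$
Given the three quadrilateral equations in (2.4) and (2.5), the fourth is equivalent to
$$\prod_{i=1}^4\frac{\vartheta_-(\nu-X_i+c_i)\,\vartheta_+(\nu+X_i+c_i)}{\vartheta_-(\nu-X_i-c_i)\,\vartheta_+(\nu+X_i-c_i)}=1.\tag{5.1}$$
Here $\vartheta_\pm$ are entire functions such that $\vartheta_-(\nu-X)\vartheta_+(\nu+X)$ vanishes exactly where $f(\nu)=f(X)$. For Q1$_{\delta=0}$ and H1, (5.1) is replaced by
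$$\frac{c_1}{v-x}+\frac{c_2}{v-z}+\frac{c_3}{v-t}+\frac{c_4}{v-r}=0.\tag{5.2}$$
If $\varphi$ is independent of $y$, these must be identities in $\nu$ or $v$.

Suppose the solution is not of type (ii). The first factor of (5.1) has a zero at $\nu=X_1-c_1$ and a pole at $\nu=X_1+c_1$. Cancellation of either by the second or fourth factor would give
$$z=f(X_1\pm(\alpha'-\alpha))\quad\text{or}\quad r=f(X_1\pm(\beta'-\beta)),$$
which is type (ii). So both are cancelled by the third factor:
$$t=f(X_1-\varepsilon)=f(X_1+\varepsilon),\qquad\varepsilon=\alpha+\alpha'-\beta-\beta'.$$
Thus $2\varepsilon$ lies in the discrete group of periods of $f$. So $\alpha+\alpha'$ is constant, and we may take $\varepsilon=0$.

Now $t=x$ and $c_3=-c_1$, so the first and third factors cancel. Since $c_4=-c_2$, the remaining two give $z=r$. Hence $\varphi$ is independent of $a$, and $t=x$ says that its inverse is one of its branches. This is type (iii). In (5.2), if $z\not\equiv x$, the residue at $v=x$ gives $t=x$ and $c_1+c_3=0$, and then $z=r$ again.

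Conversely, in type (iii) the terms of (5.1) or (5.2) cancel in pairs. In type (ii), take
$$X_2=X_1\pm(\alpha'-\alpha),\qquad X_4=X_1\pm(\beta'-\beta),\qquad X_3=X_2+X_4-X_1,$$
with a common sign. Each of $\vartheta_\pm$ then has the same four arguments in the numerator as in the denominator. For $z=x$, equation (5.2) holds because $\sum c_i=0$.

### 5.3 Equations involving the bulk value

Let $z$ depend on $y$. By Section 5.1, Theorem 4.2 applies.

For fixed $x$ and $a$, the new state is a non-constant rational function of $y$. So the states at the vertex $z$ lie on a rational curve $B$. The four branches are analytic continuations of one another, and each determines its states through $y'$. Hence all states lie on $B$.

Let $\zeta$ be a rational coordinate on $B$, and write $x=P(\zeta)$. For fixed generic $a$, the step is a rational function $\tilde\zeta(\zeta,y)$. It has degree one in $\zeta$, because it has a rational inverse. By (3.1), $z=P(\tilde\zeta)$ has degree at most two in $y$ in case (R), and at most one in case (A). If $\deg P=1$, this proves (i).

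It remains to exclude the following situation: case (R), with $\deg P=2$ and $\tilde\zeta$ of degree one in $y$. Since $\zeta$ is determined by $(x,\kappa)$ and not by $x$, we may choose $a$ such that $K(a)$ varies with $\zeta$. Solving for $y$ gives $y=Y(\zeta,\tilde\zeta)$, of degree one in each variable. By (3.2), (F1) and (2.1), the step from the new state with data $(y',a)$ returns to the old state. Therefore
$$y=Y(\zeta,\tilde\zeta),\qquad y'=Y(\tilde\zeta,\zeta).\tag{5.3}$$

The level curves of $Y$ form a pencil of bidegree $(1,1)$ without fixed component. Its base locus is either two points that differ in both coordinates, or one double point. We claim that the set of first coordinates of the base points equals the set of second coordinates.

Write $P=P_0/P_1$. Substitute $x=P(\zeta)$ and (5.3) into $Q(x,y,y',z;a,\sigma(a))$, in homogeneous form, leaving $z$ free. The result has bidegree $(2,1)$ in $(\tilde\zeta,z)$ and vanishes on $z=P(\tilde\zeta)$. So it equals
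$$R(\zeta)\big(P_1(\tilde\zeta)z-P_0(\tilde\zeta)\big)$$
for some form $R$. Let $\zeta_0$ be the first coordinate of a base point. Then $Y(\zeta_0,\cdot)$ is a constant $y_0$, and its numerator and denominator share a linear factor. This forces $R(\zeta_0)=0$. Thus $Q(P(\zeta_0),y_0,Y(\tilde\zeta,\zeta_0),z)$ vanishes for all $\tilde\zeta$ and $z$, so $g(y_0,Y(\tilde\zeta,\zeta_0))\equiv0$. By (F3), $Y(\cdot,\zeta_0)$ is constant. Hence $\zeta_0$ is also the second coordinate of a base point, which proves the claim.

If there are two base points, move their coordinates to $0$ and $\infty$. Then $Y$ is a Möbius function of $\zeta\tilde\zeta$ or of $\zeta/\tilde\zeta$. By (5.3), $y'$ is a function of $y$ alone, contrary to the choice of $a$.

If the base point is double, move it to $(\infty,\infty)$. After a translation of $\zeta$, a common Möbius change of $y,y'$, and another of $x,z$, we have
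$$y=\zeta+\rho\tilde\zeta,\qquad y'=\tilde\zeta+\rho\zeta,\qquad P(\zeta)=\zeta^2\ \ \text{or}\ \ P(\zeta)=\zeta+c/\zeta\quad(c\neq0).$$
Here $\rho^2\neq1$, again by the choice of $a$.

The functions $1,\zeta,\tilde\zeta,\zeta\tilde\zeta$ form a basis of $\mathbb C(\zeta,\tilde\zeta)$ over $\mathbb C(x,z)$. The functions $1,y,y'$ span the same subspace as the first three of them, and
$$yy'=\rho(\zeta^2+\tilde\zeta^2)+(1+\rho^2)\zeta\tilde\zeta.$$
Since $Q=0$ is a linear relation among $1,y,y',yy'$, we get $\rho^2=-1$, and the relation is unique up to a factor. As $Q$ is irreducible, it is a constant multiple of
$$yy'-\rho(x+z)\qquad\text{or}\qquad 2yy'-x(\rho y+y')-z(\rho y'+y)+4\rho c.$$
The determinant in $(y',z)$ is then proportional to $y$ or to $y^2-xy+2c$.

As a curve of bidegree $(2,2)$, $h(x,y;a)=0$ therefore contains exactly one line $x=\mathrm{const}$, namely $x=\infty$. It contains two lines $y=\mathrm{const}$ in the first case and none in the second. These numbers do not change under Möbius transformations of $x$ and $y$, so they contradict the symmetry of $h$ in (F2). This completes the proof of Theorem 5.1. ∎

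**Example 5.2.** Part (i) needs the same equation on all four triangles. In (3.3), the constraint $x=c/\zeta-\delta^2\zeta$ is carried to $z=-c/\tilde\zeta-\delta^2\tilde\zeta$. Using $c$ for $\Phi_1,\Phi_2$ and $-c$ for $\Phi_3,\Phi_4$ gives a consistent boundary for H3 with one field and two alternating equations. For $c\delta\ne0$, $z$ is a two-valued algebraic function of $x$.

## 6 Conclusions and outlooks

For the ABS equations, the 3D boundary consistency condition forces a linear structure, whatever the form of the invertible boundary maps and the number of fields. In the reflecting case, the involution on the parameters, the dual equation and the zero curvature representation all follow from consistency. The only non-trivial alternative is the absorbing case, where $\sigma$ is free. For a single scalar equation, the affine-linear form used in [7, 11] loses only solutions of types (ii) and (iii) in Theorem 5.1.

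We have not tabulated the invariant subvarieties of the two systems for each $n$. Proposition 4.3 confines them to state spaces of bounded degree. Our argument also uses the variation of $a$ and $b$, so it says nothing about solutions that exist only for isolated parameter values. Finally, it would be interesting to combine the boundaries of Section 3 with the open boundary reductions of [7], and to decide whether the resulting maps are Liouville integrable.
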